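\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hd}{\mathrm{Hd}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fT}{\mathfrak T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A topology on equivariant $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

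\begin{abstract}
For a second countable locally compact group $G$ and separable $G$-$C^*$-algebras $A$ and $B$, we construct a second countable group topology on $E^G(A,B)$ that satisfies Pimsner's condition over every countable compact parameter space. This extends theorems of Carri\'on and Schafhauser for the trivial group and of Bunke and D\"unzinger for discrete groups. The main step is the construction of equivariant shape systems. The Hausdorffized groups are continuous in the first variable, and the Hausdorffized asymptotic category is equivalent to the equivariant shape category. We also settle the question left open in the corrigendum of Carri\'on and Schafhauser: there is a $^*$-homomorphism that is a shape equivalence but is not invertible in the asymptotic category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Equivariant $E$-theory was developed by Guentner, Higson, and Trout in \cite{GHT}. It extends the bivariant theory of Connes and Higson \cite{CH} to $C^*$-algebras with a continuous action of a second countable locally compact group $G$, which we call \emph{$G$-algebras}. It is one of the standard settings for the Baum--Connes conjecture, where Lie groups and $p$-adic groups matter as much as discrete ones.

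For the trivial group, Carri\'on and Schafhauser \cite[Theorem~A]{CS} found a second countable topology on $E(A,B)$ whose convergent sequences are those obtained by evaluating a class in $E(A,C(\N^\dag,B))$ at the points of $\N^\dag=\N\cup\{\infty\}$. This is \emph{Pimsner's condition}, which also characterizes the topology on $KK(A,B)$ \cite[Theorem~3.5]{Da05}. Bunke and D\"unzinger \cite{BD} extended the theory to countable discrete groups by showing that $E^G$ is then compactly assembled, and Carri\'on \cite{Ca} has identified the closure of zero in $E(A,B)$ as a derived limit. All of this work rests on shape systems, which to our knowledge have been constructed only for discrete groups. We remove this restriction and also enlarge the class of parameter spaces.

\begin{maintheorem}\label{thm:A}
Let $G$ be a second countable locally compact group and let $A$ and $B$ be separable $G$-algebras. Exactly one second countable topology on $E^G(A,B)$ has the following property: for every countable compact metrizable space $Z$, a function $f\colon Z\to E^G(A,B)$ is continuous if and only if some $y\in E^G(A,C(Z,B))$ satisfies $y(z)=f(z)$ for all $z\in Z$. It is a group topology, and the composition product is jointly continuous.
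\end{maintheorem}

The theorem of \cite{CS} is the case $G=\{1\}$ and $Z=\N^\dag$. Countability of $Z$ is the best possible hypothesis: if $E^G(A,B)$ is not Hausdorff, the property fails for every uncountable $Z$ (Remark~\ref{rem:sharp}).

The other main results of \cite{CS} hold in the same generality. Put $EL^G(A,B)=E^G(A,B)/\overline{\{0\}}$. The topology is already defined on the morphism sets of the equivariant asymptotic category $\AM^G$, and their Hausdorff quotients form a category $\AM^G_\Hd$.

\begin{maintheorem}\label{thm:B}
Let $G$ be a second countable locally compact group. The following hold for separable $G$-algebras.
\begin{enumerate}
\item The group $EL^G(A,B)$ is Polish and totally disconnected. For every inductive system $(C_k)_{k=1}^\infty$, the map
\[ EL^G\big(\varinjlim C_k,B\big)\longrightarrow\varprojlim EL^G(C_k,B) \]
is an isomorphism of topological groups.
\item The category $\AM^G_\Hd$ is equivalent to the equivariant shape category.
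\item An element of $E^G(A,B)$ is invertible if its image in $EL^G(A,B)$ is.
\end{enumerate}
\end{maintheorem}

For discrete groups, part (3) is due to Bunke and D\"unzinger, who prove it for stable compactly assembled categories. Its unstable analog, that $\AM\to\AM_\Hd$ reflects isomorphisms, was asserted in \cite[Corollary~4.4]{CS}. The corrigendum to that paper withdraws the assertion and leaves its truth open. It is the noncommutative form of the question whether a shape equivalence must be a strong shape equivalence; for finite-dimensional compacta, see the positive result described in \cite[Section~1D]{Me}. We show that the assertion is false, already for the trivial group.

\begin{maintheorem}\label{thm:C}
There is a surjective $^*$-homomorphism between separable unital $C^*$-algebras that is invertible in $\AM_\Hd$ but has no left inverse in $\AM$.
\end{maintheorem}

We close with a description of the two new constructions. Blackadar \cite{Bl} obtains a shape system by relaxing the relations in a presentation. If $G$ is not discrete, the action on the algebra freely generated by the translates of a contraction is discontinuous, so this method has no starting point. We take as generators equivariant contractions defined on $L^1(G)$. There is no evident way to lift such a generator through a quotient map, but it does lift after one convolution. The Cohen--Hewitt factorization theorem lets us build a convolution into every connecting map without changing the limit (Theorem~\ref{thm:shape}). From there, the route to Theorems~\ref{thm:A} and~\ref{thm:B} adapts ideas from \cite{Bl,Da94,CS,BD,Ca}. We give full proofs, as those papers do not cover non-discrete groups.

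For Theorem~\ref{thm:C}, we perturb a representation by an infinite sequence of loops, which escape to infinity and in which consecutive loops do not commute. The shape category does not see the perturbation. Undoing it would require running through arbitrarily many of the loops, in order, with a fixed modulus of continuity. A Kazhdan projection makes this obstruction visible to arbitrary asymptotic morphisms.

\section{Equivariant asymptotic morphisms and shape systems}\label{sec:prelim}

In this section we fix notation, construct shape systems, and use them to describe asymptotic morphisms. Until Section~\ref{sec:example}, $G$ is a fixed second countable locally compact group.

\subsection{Asymptotic morphisms}

A \emph{morphism} is an equivariant $^*$-homomorphism, and $\Hom(A,B)$ is the space of morphisms with the point-norm topology. The group acts trivially on all parameter spaces. Put $IB=C([0,1],B)$ and $SB=C_0((0,1),B)$. A homotopy is a morphism $A\to IB$, or equivalently a path in $\Hom(A,B)$. We write $\phi\simeq\psi$ for homotopic morphisms and $[A,B]$ for the set of homotopy classes. For an inductive system $(A_n,\alpha_n)$, the induced maps are $\alpha_{m,n}\colon A_n\to A_m$ and $\alpha_{\infty,n}\colon A_n\to\varinjlim A_m$.

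Let $\fT_kB$ consist of the $f\in C_b([k,\infty),B)$ whose orbit map is continuous in the supremum norm. Equivariant contractions preserve continuity of orbit maps, so a morphism $A\to\fT_kB$ is just a continuous path of morphisms $(\phi_t)_{t\geq k}$. The restrictions $\fT_kB\to\fT_{k+1}B$ are surjective, and their limit is
\[ \fA B=\fT_1B/C_0([1,\infty),B). \]
An \emph{asymptotic morphism} is a morphism $\phi\colon A\to\fA B$. Two of them are \emph{asymptotically homotopic} if they are the endpoints of a morphism $A\to\fA(IB)$. The class of $\phi$ is $[[\phi]]$ and the set of classes is $[[A,B]]$, with $G$ suppressed from the notation. Morphisms $A\to B$ are regarded as constant paths.

We need the following facts from \cite[Chapter~2]{GHT}.

\begin{theorem}\label{thm:GHT}
The sets $[[A,B]]$ are the morphism sets of a category $\AM^G$ whose objects are the separable $G$-algebras. Composition with the class of a morphism $\psi$ is induced by composition with $\psi$ on the right and with $\fA(\psi)$ on the left. Given $\phi\colon A\to\fA B$ and $\eta\colon B\to\fA D$, if some morphism $A\to\fA\fA(ID)$ has endpoints $\fA(\eta)\phi$ and $0$, then $[[\eta]]\circ[[\phi]]=0$.
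\end{theorem}

We abbreviate $x\circ[[\psi]]$ to $x\psi$. Linear interpolation in the parameter $t$ gives two elementary facts. First, a path of morphisms $(\phi_t)_{t\geq k}$ has class $[[\phi_k]]$. Second, the class of an asymptotic morphism is unchanged if $t$ is replaced by $r(t)$, where $r\colon[1,\infty)\to[1,\infty)$ is continuous and tends to infinity.

\subsection{Existence of shape systems}

The following is the equivariant form of \cite[Definition~2.10]{Bl}; compare \cite{BD}.

\begin{definition}
A morphism $\alpha\colon A_0\to A$ of separable $G$-algebras is \emph{semiprojective} if, for every inductive system $(D_k)$ of $G$-algebras with surjective connecting maps and every morphism $\phi\colon A\to\varinjlim D_k$, the composite $\phi\alpha$ lifts to a morphism $A_0\to D_k$ for some $k$. A \emph{shape system} for $A$ is an inductive system of separable $G$-algebras with limit $A$ and semiprojective connecting maps.
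\end{definition}

A composite of morphisms of separable $G$-algebras is semiprojective as soon as one factor is. In particular, the maps $\alpha_{\infty,n}$ of a shape system are semiprojective.

For an element $b$ of a $G$-algebra $B$ and $f\in L^1(G)$, put $f\cdot b=\int_Gf(g)\,g(b)\,dg$, using left Haar measure. Let $G$ act on $L^1(G)$ by left translation. Then $f\mapsto f\cdot b$ is equivariant and has norm at most $\|b\|$. Every bounded equivariant linear map $\xi\colon L^1(G)\to B$ satisfies
\begin{equation}\label{eq:conv}
\xi(f*h)=f\cdot\xi(h),
\end{equation}
because $f*h$ is the Bochner integral $\int_Gf(g)\,g(h)\,dg$.

\begin{lemma}\label{lem:free}
For every separable $G$-algebra $A$, there are a separable $G$-algebra $F$, a surjective morphism $\pi\colon F\to A$, and a morphism $\gamma\colon F\to F$ such that
\begin{enumerate}
\item $\pi\gamma=\pi$, and
\item for every surjective morphism $D'\to D$ and every morphism $\phi\colon F\to D$, the composite $\phi\gamma$ lifts to a morphism $F\to D'$.
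\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $L^1(G)$ has an approximate unit of norm one that also acts as an approximate unit on $A$. By the Cohen--Hewitt theorem \cite[Theorem~32.22]{HR}, every $a\in A$ can therefore be written as $h\cdot a'$ with $\|h\|_1\leq1$ and $a'$ as close to $a$ as we like. Apply this repeatedly, starting from a countable dense subset of the open unit ball. We obtain a dense sequence $(a_i)$ in that ball, a function $\nu\colon\N\to\N$, and $h_i\in L^1(G)$ with
\[ \|h_i\|_1\leq1\qquad\text{and}\qquad a_i=h_i\cdot a_{\nu(i)}. \]

Let $F$ be the universal $C^*$-algebra generated by elements $\xi_i(f)$, for $i\in\N$ and $f\in L^1(G)$, such that each $\xi_i$ is linear and $\|\xi_i(f)\|\leq\|f\|_1$. It is separable because $L^1(G)$ is. The action $g(\xi_i(f))=\xi_i(g(f))$ is continuous on the generators, and hence on $F$. Morphisms $F\to D$ correspond to sequences of equivariant linear contractions $L^1(G)\to D$, so we may define
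\[ \pi(\xi_i(f))=f\cdot a_i\qquad\text{and}\qquad\gamma(\xi_i(f))=\xi_{\nu(i)}(f*h_i). \]
Since $\pi(\xi_{\nu(i)}(h_i))=a_i$, the map $\pi$ is surjective. Since $(f*h_i)\cdot a_{\nu(i)}=f\cdot a_i$, condition (1) holds.

For (2), lift each contraction $\phi(\xi_{\nu(i)}(h_i))$ to a contraction $d_i\in D'$. By \eqref{eq:conv}, the morphism given by $\xi_i(f)\mapsto f\cdot d_i$ lifts $\phi\gamma$.
\end{proof}

We now add relaxed relations, as in \cite[Theorem~4.3]{Bl}, but use $\gamma$ to connect the stages.

\begin{theorem}\label{thm:shape}
Every separable $G$-algebra $A$ has a shape system.
\end{theorem}

\begin{proof}
Take $F$, $\pi$, and $\gamma$ from Lemma~\ref{lem:free}, and let $(r_i)$ be a dense sequence in $\ker\pi$. The finite sets
\[ R_n=\{\gamma^j(r_i):1\leq i\leq n,\ 0\leq j\leq n\} \]
lie in $\ker\pi$ and satisfy $\gamma(R_n)\subseteq R_{n+1}$. Let $q_n\colon F\to A_n$ be the quotient by the closed invariant ideal generated by the elements $(|r|-1/n)_+$, $r\in R_n$. A morphism $\psi$ on $F$ factors through $q_n$ exactly when $\|\psi(r)\|\leq1/n$ for all $r\in R_n$. We have
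\begin{equation}\label{eq:soft}
\|q_{n+1}\gamma(r)\|\leq\frac1{n+1}<\frac1n\qquad(r\in R_n),
\end{equation}
so there is a morphism $\alpha_n\colon A_n\to A_{n+1}$ with $\alpha_nq_n=q_{n+1}\gamma$.

To see that $\alpha_n$ is semiprojective, let $(D_k,\delta_k)$ have surjective connecting maps and let $\phi\colon A_{n+1}\to\varinjlim D_k$ be a morphism. Lemma~\ref{lem:free} lifts $\phi q_{n+1}\gamma$ to a morphism $\psi\colon F\to D_1$. As $R_n$ is finite, \eqref{eq:soft} gives a $k$ with $\|\delta_{k,1}\psi(r)\|<1/n$ for all $r\in R_n$. Then $\delta_{k,1}\psi$ factors through $q_n$ and yields a lift of $\phi\alpha_n$.

Finally, write $\pi=\pi_nq_n$. Since $\pi\gamma=\pi$, the maps $\pi_n$ induce a surjection $\varinjlim A_n\to A$. For $j\geq i$,
\[ \|\alpha_{n+j,n}q_n(r_i)\|=\|q_{n+j}\gamma^j(r_i)\|\leq\frac1{n+j}. \]
Thus $\alpha_{\infty,n}$ vanishes on $q_n(\ker\pi)=\ker\pi_n$. The surjection is therefore isometric on each $\alpha_{\infty,n}(A_n)$, and so it is an isomorphism.
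\end{proof}

\subsection{Lifting up to homotopy}

The next lemma is the equivariant version of \cite[Lemmas~2.2 and~2.7]{CS}.

\begin{lemma}\label{lem:path}
Let $\alpha\colon A_0\to A$ be semiprojective.
\begin{enumerate}
\item For every $\phi\colon A\to\fA B$, the composite $\phi\alpha$ lifts to a morphism $A_0\to\fT_1B$. In particular, $[[\phi]]\alpha$ is the class of a morphism $A_0\to B$.
\item If $\phi,\psi\colon A\to B$ are morphisms with $[[\phi]]=[[\psi]]$, then $\phi\alpha\simeq\psi\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), lift to some $\fT_kB$ and extend the path by a constant. For (2), apply (1) to an asymptotic homotopy. This gives a path of morphisms $\theta_t\colon A_0\to IB$ with $\ev_0\theta_t\to\phi\alpha$ and $\ev_1\theta_t\to\psi\alpha$ pointwise. A convergent path is a homotopy, so $\phi\alpha\simeq\ev_0\theta_1\simeq\ev_1\theta_1\simeq\psi\alpha$.
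\end{proof}

Systems whose connecting maps are not surjective are handled with a mapping telescope, following \cite[Section~3]{Bl}.

\begin{lemma}\label{lem:tel}
Let $(B_n,\beta_n)$ be an inductive system of separable $G$-algebras with limit $B$.
\begin{enumerate}
\item If $\sigma\colon P\to B$ is semiprojective, then $\sigma\simeq\beta_{\infty,n}\psi$ for some $n$ and some morphism $\psi\colon P\to B_n$.
\item If $\sigma\colon P\to P'$ is semiprojective and $\psi,\psi'\colon P'\to B_n$ satisfy $\beta_{\infty,n}\psi\simeq\beta_{\infty,n}\psi'$, then $\beta_{m,n}\psi\sigma\simeq\beta_{m,n}\psi'\sigma$ for some $m\geq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider bounded sequences $(b_m,f_m)_{m\geq n}$ in which $b_m\in B_m$ and $f_m\in IB_{m+1}$ is a path from $\beta_m(b_m)$ to $b_{m+1}$. Those with norm continuous orbit map form a $G$-algebra $T_n$. Deleting the first entry maps $T_n$ onto $T_{n+1}$, since one can always prepend $b_n=0$ and $f_n(s)=sb_{n+1}$. Constant paths give compatible morphisms $B_n\to T_n$, and hence $\iota\colon B\to\varinjlim T_n$. Concatenating the paths $\beta_{\infty,m+1}\circ f_m$ gives compatible morphisms $\kappa_n\colon T_n\to\fT_nB$, and hence $\kappa\colon\varinjlim T_n\to\fA B$. The composite $\kappa\iota$ is the inclusion of the constants.

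Lift $\iota\sigma$ to $\tilde\sigma\colon P\to T_n$, and let $\psi$ be its $b_n$-coordinate. Then $\kappa_n\tilde\sigma$ is a path of morphisms that starts at $\beta_{\infty,n}\psi$ and converges to $\sigma$.

(2) For $n\leq m\leq\infty$, with $B_\infty=B$, put
\[ D_m=\{(b,b',f)\in B_n\oplus B_n\oplus IB_m:f(0)=\beta_{m,n}(b),\ f(1)=\beta_{m,n}(b')\}. \]
This is an extension of $B_n\oplus B_n$ by $SB_m$, so $D_\infty=\varinjlim D_m$. The hypothesis gives a morphism $(\psi,\psi',h)\colon P'\to D_\infty$. By (1), its composite with $\sigma$ is homotopic to the image of some $(\chi,\chi',k)\colon P\to D_m$ with $m<\infty$. Then $\chi\simeq\psi\sigma$ and $\chi'\simeq\psi'\sigma$, while $k$ is a homotopy from $\beta_{m,n}\chi$ to $\beta_{m,n}\chi'$.
\end{proof}

\subsection{Homotopy limits}

We use Dadarlat's construction from \cite[Section~2]{Da94}. Let $(A_n,\alpha_n)$ be a shape system for $A$, and let $B$ be any $G$-algebra. A \emph{strong homotopy morphism} $(\underline\phi,\underline h)$ into $B$ consists of morphisms $\phi_n\colon A_n\to B$ and homotopies $h_n\colon A_n\to IB$ from $\phi_n$ to $\phi_{n+1}\alpha_n$. The formula
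\[ \Phi_n(a)(m+s)=h_m(\alpha_{m,n}(a))(s)\qquad(m\geq n,\ 0\leq s\leq1) \]
defines compatible morphisms $\Phi_n\colon A_n\to\fT_nB$. The induced morphism $A\to\fA B$ is the \emph{homotopy limit}. It is unaffected by changing finitely many terms, and it commutes with composition by morphisms $B\to D$. If its class is $x$, we say that $(\underline\phi,\underline h)$ \emph{represents} $x$. Since $\Phi_n$ is a path starting at $\phi_n$, we then have
\begin{equation}\label{eq:restrict}
x\alpha_{\infty,n}=[[\phi_n]].
\end{equation}

For the trivial group, the following result is \cite[Corollary~3.15]{Da94}.

\begin{proposition}\label{prop:rep}
Every $x\in[[A,B]]$ is represented by a strong homotopy morphism.
\end{proposition}

\begin{proof}
Write $x=[[\phi]]$, and use Lemma~\ref{lem:path} to lift each $\phi\alpha_{\infty,n}$ to $\Psi_n\colon A_n\to\fT_1B$. Define $\psi_{n,t}\colon A_n\to B$ by $\psi_{n,t}(a)=\Psi_{n+1}(\alpha_n(a))(t)$.

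For $k\leq\infty$, consider the invariant ideal $N_k=C_0([1,k)\times(0,1),B)$ of $\fT_1(IB)$. The ideal $N_\infty$ is the closure of the union of the others. The equivariant self-adjoint linear map $\ell_n\colon A_{n+1}\to\fT_1(IB)$ given by
\[ \ell_n(a)(t)(s)=(1-s)\Psi_{n+1}(a)(t)+s\Psi_{n+2}(\alpha_{n+1}(a))(t) \]
is multiplicative modulo $N_\infty$, because the two paths agree asymptotically. By semiprojectivity of $\alpha_n$, there are $k<\infty$ and a morphism $A_n\to\fT_1(IB)/N_k$ that agrees with $\ell_n\alpha_n$ modulo $N_\infty$. Evaluating it at $t\geq k$ gives homotopies $H_{n,t}$ from $\psi_{n,t}$ to $\psi_{n+1,t}\alpha_n$. For $j\leq n$ and $a\in A_j$, both
\[ \sup_s\|H_{n,t}(\alpha_{n,j}(a))(s)-\psi_{j,t}(a)\|\quad\text{and}\quad\|\psi_{n+1,t}(\alpha_{n+1,j}(a))-\psi_{j,t}(a)\| \]
tend to zero as $t\to\infty$.

Fix a dense sequence $(a_{j,i})_i$ in each $A_j$. Choose $t_1<t_2<\cdots$ tending to infinity such that, for $t\geq t_n$, the homotopy $H_{n,t}$ is defined and both quantities are less than $1/n$ for $a=a_{j,i}$ with $i,j\leq n$. Put $\phi_n=\psi_{n,t_n}$, and let $h_n$ be $H_{n,t_n}$ followed by the path $(\psi_{n+1,t}\alpha_n)_{t_n\leq t\leq t_{n+1}}$. Let $r$ equal $t_n$ on $[n,n+\frac12]$ and increase affinely to $t_{n+1}$ on $[n+\frac12,n+1]$. The maps $\Phi_j$ associated with $(\underline\phi,\underline h)$ satisfy
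\[ \lim_{t\to\infty}\|\Phi_j(a_{j,i})(t)-\psi_{j,r(t)}(a_{j,i})\|=0. \]
By density, the homotopy limit is the reparametrization of $\phi$ by $r$, whose class is $x$.
\end{proof}

\section{The topology on equivariant asymptotic morphisms}\label{sec:top}

We define the topology in Section~\ref{sec:def} and describe continuous families in Section~\ref{sec:families}. In this section and the next two, $A$, $B$, and $D$ are separable $G$-algebras, and $(A_n,\alpha_n)$ and $(B_n,\beta_n)$ are shape systems for $A$ and $B$.

\subsection{The topology and composition}\label{sec:def}

We use the form of the definition that \cite{BD} calls the shape topology.

\begin{definition}
Give $[[A,B]]$ the weakest topology for which the map $x\mapsto x\sigma\in[[P,B]]$ is locally constant for every semiprojective $\sigma\colon P\to A$.
\end{definition}

Write $x\equiv_nx'$ if $x\alpha_{\infty,n}=x'\alpha_{\infty,n}$. These equivalence relations become finer as $n$ increases. By Lemma~\ref{lem:tel}(1), each semiprojective morphism into $A$ factors up to homotopy through some $\alpha_{\infty,n}$. Hence the $\equiv_n$-classes of $x$, for $n\in\N$, form a basis of clopen neighborhoods of $x$.

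\begin{proposition}\label{prop:comp}
Composition $[[A,B]]\times[[B,D]]\to[[A,D]]$ is jointly continuous.
\end{proposition}

\begin{proof}
Fix $x\in[[A,B]]$, $y\in[[B,D]]$, and $n\in\N$. By Lemma~\ref{lem:path}, $x\alpha_{\infty,n+1}=[[\phi]]$ for a morphism $\phi$. Lemma~\ref{lem:tel}, applied to $\phi\alpha_n$, gives $\psi\colon A_n\to B_m$ with $x\alpha_{\infty,n}=[[\beta_{\infty,m}\psi]]$. If $x'\equiv_nx$ and $y'\equiv_my$, then
\[ (y'\circ x')\alpha_{\infty,n}=y'\beta_{\infty,m}\psi=y\beta_{\infty,m}\psi=(y\circ x)\alpha_{\infty,n}.\qedhere \]
\end{proof}

\subsection{Continuous families}\label{sec:families}

For $y\in[[A,C(Z,B)]]$ and $z\in Z$, put $y(z)=[[\ev_z]]\circ y$. The proof of part (2) below develops the splicing argument of \cite[Theorem~2.12]{CS}.

\begin{theorem}\label{thm:pimsner}
Let $Z$ be a nonempty, totally disconnected, compact metrizable space.
\begin{enumerate}
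\item For each $y\in[[A,C(Z,B)]]$, the function $z\mapsto y(z)$ is continuous.
\item Let $f\colon Z\to[[A,B]]$ be continuous and let $z_1,z_2,\ldots\in Z$. There is $y\in[[A,C(Z,B)]]$ with $y(z_i)=f(z_i)$ for all $i$, and with $y(z)\equiv_nf(z)$ for all $z\in Z$ and $n\in\N$.
\end{enumerate}
In particular, if $Z$ is countable, the continuous functions $Z\to[[A,B]]$ are exactly those of the form $z\mapsto y(z)$.
\end{theorem}

\begin{proof}
(1) Write $Z$ as a projective limit of finite quotients $Z_k$, so that $C(Z,B)=\varinjlim C(Z_k,B)$. As in the previous proof, $y\alpha_{\infty,n}$ is the class of a morphism with range in some $C(Z_k,B)$. Thus $y(z)\alpha_{\infty,n}$ depends only on the image of $z$ in $Z_k$.

(2) For each $w\in Z$, let $(\underline\phi^w,\underline h^w)$ represent $f(w)$. For each $n$, partition $Z$ into finitely many clopen sets such that $f$ is constant modulo $\equiv_{n+1}$ on each, and each contains at most one point of $\{z_1,\ldots,z_n\}$. Let $r_n\colon Z\to Z$ collapse each of these sets to one of its points, chosen so that $z_1,\ldots,z_n$ are fixed.

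Suppose $w=r_n(z)$ and $w'=r_{n+1}(z)$. Then $f(w)\equiv_{n+1}f(z)\equiv_{n+1}f(w')$, so \eqref{eq:restrict} and Lemma~\ref{lem:path}(2) give
\[ \phi^w_n\simeq\phi^w_{n+1}\alpha_n\simeq\phi^{w'}_{n+1}\alpha_n. \]
For each of the finitely many such pairs, choose a homotopy $k_n^{w,w'}$ from $\phi_n^w$ to $\phi_{n+1}^{w'}\alpha_n$, taking $k_n^{w,w}=h_n^w$. The formulas
\[ \phi_n(a)(z)=\phi_n^{r_n(z)}(a),\qquad h_n(a)(s)(z)=k_n^{r_n(z),r_{n+1}(z)}(a)(s) \]
are locally constant in $z$, so they define a strong homotopy morphism into $C(Z,B)$. Let $y$ be the class it represents. By \eqref{eq:restrict}, $y(z)\equiv_nf(r_n(z))\equiv_nf(z)$. The evaluation of $(\underline\phi,\underline h)$ at $z_i$ agrees with $(\underline\phi^{z_i},\underline h^{z_i})$ from the $i$th term on, so $y(z_i)=f(z_i)$.
\end{proof}

\begin{corollary}\label{cor:count}
The map $\Hom(A,B)\to[[A,B]]$ is continuous. Each relation $\equiv_n$ has countably many classes, and $[[A,B]]$ is second countable.
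\end{corollary}

\begin{proof}
The space $\Hom(A,B)$ is separable and metrizable, and a convergent sequence in it is a morphism $A\to C(\N^\dag,B)$. So the first claim follows from Theorem~\ref{thm:pimsner}(1). Applied to $A_{n+1}$, it shows that $\phi\mapsto[[\phi\alpha_n]]$ is locally constant on $\Hom(A_{n+1},B)$, and hence has countable range. By Lemma~\ref{lem:path}(1), this range contains $x\alpha_{\infty,n}$ for every $x\in[[A,B]]$. The remaining claims follow.
\end{proof}

\begin{remark}\label{rem:sharp}
Suppose $[[A,B]]$ is not Hausdorff, so that there are $x\neq x'$ with $x\equiv_nx'$ for all $n$. Let $Z$ be any uncountable compact metrizable space, and put $\mathfrak c=2^{\aleph_0}$. All $2^{\mathfrak c}$ functions $Z\to\{x,x'\}$ are continuous. By Proposition~\ref{prop:rep}, the set $[[A,C(Z,B)]]$ has at most $\mathfrak c$ elements. So some continuous function on $Z$ is not of the form $z\mapsto y(z)$.
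\end{remark}

\section{Hausdorffization}\label{sec:Hd}

We now compute the Hausdorff quotient of $[[A,B]]$ and show that it is compatible with inductive limits.

\subsection{The Hausdorffized category}

\begin{definition}
Write $x\sim_\Hd x'$ if $x\equiv_nx'$ for all $n$, or equivalently if $x$ and $x'$ have the same neighborhoods. The quotient space is denoted by $[[A,B]]_\Hd$.
\end{definition}

The quotient map is open, and continuous maps preserve the relation of having the same neighborhoods. By Proposition~\ref{prop:comp}, composition therefore descends to a continuous operation on the quotients. This defines the category $\AM^G_\Hd$. If $z\in[[A,B]]_\Hd$ and $\sigma\colon P\to A$ is semiprojective, then $z\sigma$ is a well-defined element of $[[P,B]]$, and it is a locally constant function of $z$.

\begin{theorem}\label{thm:Hd}
Give $[A_n,B]$ and $[[A_n,B]]$ the discrete topology. There are homeomorphisms
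\[ [[A,B]]_\Hd\longrightarrow\varprojlim\,[A_n,B]\longrightarrow\varprojlim\,[[A_n,B]]. \]
The first sends the class represented by $(\underline\phi,\underline h)$ to $([\phi_n])_n$, and the composite sends $x$ to $(x\alpha_{\infty,n})_n$. The space $[[A,B]]_\Hd$ is a projective limit of a sequence of countable discrete spaces.
\end{theorem}

\begin{proof}
Define $d_n\colon[[A_{n+2},B]]\to[A_n,B]$ by $d_n(w)=[\psi\alpha_n]$, where $\psi$ is a morphism with $[[\psi]]=w\alpha_{n+1}$. This is well defined by Lemma~\ref{lem:path}. Composing $d_n$ on either side with the natural map from homotopy classes to asymptotic homotopy classes gives $\alpha_{n+2,n}^*$. So the two towers interleave, and the natural map between their limits is a homeomorphism.

The map $x\mapsto(x\alpha_{\infty,n})_n$ is a homeomorphism of $[[A,B]]_\Hd$ onto its image, by the description of the topology. Any $([\phi_n])_n\in\varprojlim\,[A_n,B]$ can be completed to a strong homotopy morphism, so \eqref{eq:restrict} gives surjectivity and the stated formula. For the last claim, replace $[[A_n,B]]$ by the image of $[[A,B]]$, which is countable by Corollary~\ref{cor:count}.
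\end{proof}

\subsection{Inductive limits}

\begin{theorem}\label{thm:cont}
If $(C_k,\gamma_k)$ is an inductive system of separable $G$-algebras with limit $A$, then
\[ R\colon[[A,B]]_\Hd\longrightarrow\varprojlim\,[[C_k,B]]_\Hd,\qquad R(x)=(x\gamma_{\infty,k})_k, \]
is a homeomorphism.
\end{theorem}

\begin{proof}
The map $R$ is continuous because composition is. We construct a continuous inverse. Let $z=(z_k)$ lie in the projective limit. If $\sigma\colon P\to P'$ is semiprojective and $\psi\colon P'\to C_k$ and $\psi'\colon P'\to C_l$ are morphisms, Lemma~\ref{lem:tel}(2) shows that
\begin{equation}\label{eq:indep}
\gamma_{\infty,k}\psi\simeq\gamma_{\infty,l}\psi'\quad\Longrightarrow\quad z_k\psi\sigma=z_l\psi'\sigma\ \text{ in }[[P,B]].
\end{equation}
Use Lemma~\ref{lem:tel}(1) to fix $\psi_n\colon A_{n+1}\to C_{k(n)}$ with $\gamma_{\infty,k(n)}\psi_n\simeq\alpha_{\infty,n+1}$. Put
\[ x_n=z_{k(n)}\psi_n\alpha_n\in[[A_n,B]], \]
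which is locally constant in $z$. Applying \eqref{eq:indep} to $\psi_n$ and $\psi_{n+1}\alpha_{n+1}$, with $\sigma=\alpha_n$, gives $x_n=x_{n+1}\alpha_n$. By Theorem~\ref{thm:Hd}, there is a unique $x\in[[A,B]]_\Hd$ with $x\alpha_{\infty,n}=x_n$ for all $n$, and it depends continuously on $z$. If $z=R(x')$, then $x_n=x'\alpha_{\infty,n}$, so $x=x'$.

It remains to prove $R(x)=z$. Fix $k$, a shape system $(P_j,\pi_j)$ for $C_k$, and $j\in\N$. Lemma~\ref{lem:tel}(1) gives $\chi\colon P_{j+1}\to A_n$ with
\[ \gamma_{\infty,k}\pi_{\infty,j+1}\simeq\alpha_{\infty,n}\chi\simeq\gamma_{\infty,k(n)}\psi_n\alpha_n\chi. \]
Now \eqref{eq:indep}, with $\sigma=\pi_j$, yields
\[ z_k\pi_{\infty,j}=x_n\chi\pi_j=x\alpha_{\infty,n}\chi\pi_j=x\gamma_{\infty,k}\pi_{\infty,j}. \]
As $j$ was arbitrary, $z_k=x\gamma_{\infty,k}$ in $[[C_k,B]]_\Hd$.
\end{proof}

\subsection{The closure of zero}

Bunke and D\"unzinger proved that phantom maps compose to zero in a stable compactly assembled category \cite{BD}. We prove the corresponding fact directly, using the description of such classes by sequences of loops from \cite[Section~3]{Ca}.

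\begin{proposition}\label{prop:square}
If $x\in[[A,B]]$ and $y\in[[B,D]]$ satisfy $x\sim_\Hd0$ and $y\sim_\Hd0$, then $y\circ x=0$.
\end{proposition}

\begin{proof}
We begin with an observation. Let $(\underline\phi,\underline h)$ and $(\underline\phi',\underline h')$ be strong homotopy morphisms into $B$. Suppose there are paths $l_n$ from $\phi_n$ to $\phi'_n$ such that the concatenations $h_n*(l_{n+1}\alpha_n)$ and $l_n*h'_n$ are homotopic with fixed endpoints in $\Hom(A_n,B)$. The $l_n$ and the resulting squares form a strong homotopy morphism into $IB$. Hence $(\underline\phi,\underline h)$ and $(\underline\phi',\underline h')$ represent the same class.

Let $(\underline\phi,\underline h)$ represent $x$. By Theorem~\ref{thm:Hd}, each $\phi_n$ is null-homotopic. By the observation we may assume $\phi_n=0$, so that $h_n$ is a morphism $A_n\to SB$. Replacing $h_n$ with $h_{n+1}\alpha_n$ only translates the parameter of the homotopy limit, so we may assume $h_n$ is semiprojective. Since $SB=\varinjlim SB_m$, Lemma~\ref{lem:tel}(1) and the observation with $l_n=0$ allow us to assume further that $h_n=S(\beta_{\infty,m(n)})k_n$ for morphisms $k_n\colon A_n\to SB_{m(n)}$.

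Write $y=[[\eta]]$. For each $m$, there is an asymptotic homotopy $\theta_m\colon B_m\to\fA(ID)$ from $\eta\beta_{\infty,m}$ to $0$. The zero morphisms and the loops $S(\theta_{m(n)})k_n$ form a strong homotopy morphism into $\fA(ID)$. Its homotopy limit $A\to\fA\fA(ID)$ has endpoints $\fA(\eta)\phi$ and $0$, where $\phi$ is the homotopy limit of $(\underline0,\underline h)$. Theorem~\ref{thm:GHT} completes the proof.
\end{proof}

\section{Applications}\label{sec:appl}

In this section we identify $\AM^G_\Hd$ and prove Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{The equivariant shape category}

The \emph{shape category} $\sh^G$ is the full subcategory on shape systems of the ind-category of the homotopy category of separable $G$-algebras. Its morphisms from $(A_n,\alpha_n)$ to $(B_m,\beta_m)$ thus form the set $\varprojlim_n\varinjlim_m[A_n,B_m]$.

\begin{theorem}\label{thm:equiv}
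Passing to inductive limits gives an equivalence $\sh^G\to\AM^G_\Hd$.
\end{theorem}

\begin{proof}
Let $c_n\colon\varinjlim_m[A_n,B_m]\to[A_n,B]$ be the natural map. Given $\phi\colon A_{n+2}\to B$, Lemma~\ref{lem:tel}(1) provides $\psi\colon A_{n+1}\to B_m$ with $\beta_{\infty,m}\psi\simeq\phi\alpha_{n+1}$. By Lemma~\ref{lem:tel}(2), the formula $e_n[\phi]=[\psi\alpha_n]$ defines a map $[A_{n+2},B]\to\varinjlim_m[A_n,B_m]$. Both $c_ne_n$ and $e_nc_{n+2}$ equal $\alpha_{n+2,n}^*$. Together with Theorem~\ref{thm:Hd}, this gives bijections
\[ \varprojlim_n\varinjlim_m\,[A_n,B_m]\cong\varprojlim_n\,[A_n,B]\cong[[A,B]]_\Hd. \]
The image $x$ of a shape morphism is characterized by the equations $x\alpha_{\infty,n}=[[\beta_{\infty,m}\psi]]$, where $\psi\colon A_n\to B_m$ represents its $n$th component. This characterization shows that identities and composites are preserved. So we have a fully faithful functor, and it is essentially surjective by Theorem~\ref{thm:shape}.
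\end{proof}

\subsection{Equivariant $E$-theory}

Let $\mathcal K_G$ be the algebra of compact operators on $L^2(G)\otimes\ell^2$. By \cite[Chapter~6]{GHT}, the sets
\[ E^G(A,B)=[[SA\otimes\mathcal K_G,\,SB\otimes\mathcal K_G]] \]
are the morphism groups of an additive category. The functor $S(\,\cdot\,)\otimes\mathcal K_G$ commutes with $C(Z,\,\cdot\,)$ and with inductive limits.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A countable compact metrizable space is totally disconnected, so existence follows from Theorem~\ref{thm:pimsner} and Corollary~\ref{cor:count}. The case $Z=\N^\dag$ determines the convergent sequences, which gives uniqueness. The product is continuous by Proposition~\ref{prop:comp}. If two convergent sequences are realized by $y,y'\in E^G(A,C(\N^\dag,B))$, their difference is realized by $y-y'$, because evaluation is additive. So subtraction is continuous.
\end{proof}

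\begin{proof}[Proof of Theorem~\ref{thm:B}]
Two elements of a topological group have the same neighborhoods exactly when they differ by an element of $\overline{\{0\}}$. Thus $EL^G(A,B)=[[SA\otimes\mathcal K_G,SB\otimes\mathcal K_G]]_\Hd$, and (1) follows from Theorems~\ref{thm:Hd} and~\ref{thm:cont}. Part (2) is Theorem~\ref{thm:equiv}. For (3), suppose $x'\circ x=1+e$ and $x\circ x'=1+e'$ with $e$ and $e'$ in the closure of zero. Proposition~\ref{prop:square} shows that $e$ and $e'$ have square zero. Hence $x'\circ x$ and $x\circ x'$ are invertible, and so is $x$.
\end{proof}

\section{A shape equivalence without an asymptotic inverse}\label{sec:example}

This section proves Theorem~\ref{thm:C}, so $G$ is now trivial. We construct the $^*$-homomorphism in Section~\ref{sec:constr}, isolate a planar obstruction in Section~\ref{sec:planar}, and connect the two in Section~\ref{sec:kazhdan}.

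\subsection{The construction}\label{sec:constr}

\begin{lemma}\label{lem:group}
There is a countable group $\Lambda=\Gamma\rtimes\Z$ such that $\Gamma$ has property~(T) and every nontrivial element of $\Lambda$ has infinitely many $\Gamma$-conjugates.
\end{lemma}

\begin{proof}
Let $V$ be the additive group of integer $3\times2$ matrices and let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $(g,n)\in SL_3(\Z)\times\Z$ act on $V$ by $v\mapsto gvT^n$, and put
\[ \Lambda=V\rtimes(SL_3(\Z)\times\Z),\qquad\Gamma=V\rtimes SL_3(\Z). \]
The two columns give subgroups $\Gamma_1$ and $\Gamma_2$ with $\Gamma=\Gamma_1\Gamma_2$. Each is isomorphic to $\Z^3\rtimes SL_3(\Z)$, which has property~(T) \cite[Example~1.7.4]{BHV}. A sufficiently invariant unit vector in a representation of $\Gamma$ is therefore moved by less than $1/2$ by all of $\Gamma_1$ and $\Gamma_2$, and hence by less than $1$ by all of $\Gamma$. The vector of least norm in the closed convex hull of its orbit is nonzero and invariant. So $\Gamma$ has property~(T).

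Suppose $(v,g,n)$ commutes with a finite index subgroup of $\Gamma$. Then $gwT^n=w$ for all $w$ in a finite index subgroup of $V$, and hence for all $w\in V$. Comparing first columns gives $g=1$, and then $n=0$. Finally, $v$ is fixed by a finite index subgroup of $SL_3(\Z)$, so $v=0$.
\end{proof}

Let $\tau\in\Lambda$ generate the factor $\Z$. Let $\lambda$ and $\rho$ be the regular representations on $\mathcal H=\ell^2(\Lambda)$, so that $\lambda_g\delta_h=\delta_{gh}$ and $\rho_g\delta_h=\delta_{hg^{-1}}$. For $i\in\Z$, let $p_i$ be the projection onto $\ell^2(\Gamma\tau^i)$. These projections commute with $\lambda(\Gamma)$ and $\rho(\Gamma)$, and $\lambda_\tau p_i\lambda_\tau^*=p_{i+1}$. Put
\[ M=C^*(\lambda(\Lambda),p_0),\qquad J=\overline{\operatorname{span}}\,\{\lambda_gp_i:g\in\Lambda,\ i\in\Z\}. \]
Then $M$ commutes with $\rho(\Gamma)$, and $J$ is an ideal of $M$. For $b\in J$, both $p_ib$ and $bp_i$ tend to zero as $i\to\infty$.

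Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and has positive derivative on $(0,1)$. For $i\geq0$, define $\zeta_i\in C[0,\infty]$ by $\zeta_i(s)=\exp(2\pi\sqrt{-1}\,\chi(s-i))$ and $\zeta_i(\infty)=1$. Thus $\zeta_i$ goes once around the circle on $[i,i+1]$ and equals $1$ elsewhere. Define unitaries
\[ u(s)=1+\sum_{i\geq0}(\zeta_i(s)-1)p_i\in M\qquad(s\in[0,\infty]). \]
At most one term of the sum is nonzero, and $u(s)=1$ if $s$ is an integer or $\infty$. The functions $u_i=\lambda_\tau^{-i}u\lambda_\tau^i$ commute with $\lambda(\Gamma)$ and satisfy
\begin{equation}\label{eq:rel}
(u_0-1)(u_1-1)=0\qquad\text{and}\qquad u_ip_0=\zeta_ip_0\quad(i\geq0).
\end{equation}

Let $A$ be the $C^*$-algebra of bounded functions $[0,\infty]\to M$ generated by $u$, the constant functions $\lambda_g$ for $g\in\Lambda$, and $N=C([0,\infty],J)$. It is separable and unital. The subalgebra $N$ is an ideal, since $(u(s)-1)b$ and $b(u(s)-1)$ tend to zero as $s\to\infty$ for $b\in J$. Checking on generators shows that every $a\in A$ is norm continuous on $[0,\infty)$, is constant modulo $J$, and satisfies $a(n)\to a(\infty)$ along the integers.

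For $s\in[0,\infty]$, define
\[ \phi_s\colon A\to(A/N)\oplus M,\qquad\phi_s(a)=(a+N,\,a(s)). \]
The range does not depend on $s$: adding the constant $a(s)-a(s')\in J$ to $a$ gives an element $a'$ with $\phi_{s'}(a')=\phi_s(a)$. Call this range $B$, and regard each $\phi_s$ as a surjection $A\to B$.

\begin{proposition}\label{prop:shapeeq}
The class of $\phi_0$ is invertible in $\AM_\Hd$.
\end{proposition}

\begin{proof}
We have $\phi_0\simeq\phi_n$ for all $n\in\N$, and $\phi_n\to\phi_\infty$ pointwise. By Corollary~\ref{cor:count}, $[[\phi_0]]\sim_\Hd[[\phi_\infty]]$. So it suffices to treat $\phi_\infty$.

The kernel of $\phi_\infty$ is $C_0([0,\infty),J)$, the closure of the union of the ideals $N_n=C_0([0,n),J)$. Thus $\phi_\infty$ identifies $B$ with $\varinjlim A/N_n$. For $0\leq r\leq n$, put $\kappa_r(a)(s)=a(\max\{r,s\})$. Then $\kappa_r(a)-a\in N_n$. So $(\kappa_r)$ is a path of endomorphisms of $A$ that starts at the identity and induces the identity on $A/N_n$. As $\kappa_n$ vanishes on $N_n$, it gives a homotopy inverse of the quotient map $A\to A/N_n$.

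By Theorem~\ref{thm:cont}, composition with $\phi_\infty$ is therefore a bijection $[[B,D]]_\Hd\to[[A,D]]_\Hd$ for every separable $D$. The Yoneda lemma finishes the proof.
\end{proof}

\subsection{A planar lemma}\label{sec:planar}

On a rectangle $[t_0,t_1]\times[0,1]$ with coordinates $(t,r)$, the left, right, bottom, and top edges are given by $t=t_0$, $t=t_1$, $r=0$, and $r=1$.

\begin{lemma}\label{lem:planar}
Let $z_0,\ldots,z_m\colon[t_0,t_1]\times[0,1]\to\mathbb C\setminus\{0\}$ be continuous. Assume that
\begin{enumerate}
\item $\max\{\re z_i,\re z_{i+1}\}>0$ everywhere, for each $i<m$;
\item $\re z_i>0$ on the top edge for all $i$, and $\re z_0>0$ on the bottom edge;
\item there is a path $s\colon[0,1]\to[0,\infty]$ from $0$ to $\infty$ with $|z_i(t_1,r)-\zeta_i(s(r))|<1$ for all $i$ and $r$.
\end{enumerate}
Then there are $r_0<\cdots<r_m$ in $[0,1]$ with $\re z_i(t_0,r_i)<1/4$ for all $i$.
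\end{lemma}

\begin{proof}
Extend the functions over three further strips on the right. On the first, interpolate linearly from $z_i(t_1,r)$ to $\zeta_i(s(r))$. By (3), this avoids $0$, and it stays in the open right half-plane whenever $\zeta_i(s(r))=1$. So (1) and (2) persist. Note that $\zeta_i(s(r))=\zeta_i(\min\{s(r),m+1\})$. On the second strip, deform the argument $\min\{s(r),m+1\}$ linearly to $(m+1)r$, which also preserves (1) and (2). On the third, keep the functions equal to $\zeta_i((m+1)r)$.

Nonvanishing and conditions (1) and (2) are stable under small uniform perturbations. After a perturbation of size less than $1/4$ that vanishes near the new right edge, we may thus assume the $z_i$ are smooth. By Sard's theorem, there is a point $\xi$ of the unit circle with $\re\xi<0$ that is a regular value of each $z_i/|z_i|$ and of its restrictions to the edges, and is not attained at a corner. The preimage $C_i$ of $\xi$ under $z_i/|z_i|$ is a compact one-manifold, whose boundary is its intersection with the boundary of the rectangle.

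By (1), $C_i\cap C_{i+1}=\emptyset$. By (2), no $C_i$ meets the top edge, and $C_0$ misses the bottom edge. Each $C_i$ meets the right edge exactly once, at a height strictly between $i/(m+1)$ and $(i+1)/(m+1)$. Let $c_i$ be the arc of $C_i$ that starts there.

The other end of $c_0$ must lie on the left edge, say at height $r_0$. Suppose $c_i$ ends on the left edge at height $r_i$. Then $c_i$ separates the rectangle, and $c_{i+1}$ starts above it and never meets it. So $c_{i+1}$ ends on the part of the boundary above $c_i$. It cannot end on the top or right edge, so it ends on the left edge at a height $r_{i+1}>r_i$. At $(t_0,r_i)$ the perturbed function $z_i$ has negative real part, so the original one has real part less than $1/4$.
\end{proof}

\subsection{The obstruction}\label{sec:kazhdan}

Since $\Gamma$ has property~(T), the full algebra $C^*(\Gamma)$ contains a \emph{Kazhdan projection}, whose image in each unitary representation is the projection onto the invariant vectors \cite{AW}. This property determines it, so it is fixed by every automorphism of $\Gamma$. The idea of evaluating it in a product of two commuting representations goes back to Skandalis \cite{Sk} and Wassermann \cite{Wa}. Manuilov and Thomsen \cite{MT} used that idea to obstruct homotopies.

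\begin{proposition}\label{prop:noinverse}
There is no $y\in[[B,B]]$ with $y\phi_0=[[\phi_\infty]]$.
\end{proposition}

\begin{proof}
Suppose there is. Composing an asymptotic homotopy with the coordinate map $B\to M$ gives a $^*$-homomorphism $\Theta\colon A\to\fA(IM)$ with two properties:
\begin{itemize}
\item its endpoint at $r=1$ sends $a$ to the constant $a(\infty)$;
\item its endpoint at $r=0$ vanishes on every $a\in N$ with $a(0)=0$.
\end{itemize}
For any $C^*$-algebra $D$, we represent elements of $\fA(ID)$ by bounded continuous functions of $(t,r)\in[1,\infty)\times[0,1]$, modulo those tending to zero uniformly in $r$. By functional calculus, a projection has a representative that is projection-valued for large $t$. If $D$ is unital and such a projection equals $1$ at $r=1$, then it equals $1$, by continuity in $r$. In particular, $\Theta$ is unital.

\emph{Step 1: a family of rank one projections.} Let $Q=\fA(I\ell^\infty(\Z,\mathcal B(\mathcal H)))$. It contains $\fA(IM)$, by way of constant sequences, and it contains the central subalgebra $C=\fA(I\ell^\infty(\Z))$. The shift $(b_i)_i\mapsto(b_{i+1})_i$ induces an automorphism $\Sigma$ of $Q$ that fixes $\fA(IM)$ pointwise. For $g\in\Gamma$, put
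\[ R(g)=(\rho_{\tau^{-i}g\tau^i})_{i\in\Z}\qquad\text{and}\qquad U(g)=\Theta(\lambda_g)R(g). \]
The unitaries $R(g)$ commute with $\fA(IM)$, so $U$ is a unitary representation of $\Gamma$ in $Q$. Let $P\in Q$ be the image of the Kazhdan projection.

At $r=1$, the $i$th component of $U(g)$ sends $\delta_{h\tau^i}$ to $\delta_{ghg^{-1}\tau^i}$ for $h\in\Lambda$. By Lemma~\ref{lem:group}, its invariant vectors are the multiples of $\delta_{\tau^i}$. So the endpoint of $P$ at $r=1$ is $(e_i)_i$, where $e_i$ is the projection onto $\mathbb C\delta_{\tau^i}$. Represent $P$ by $(P_i(t,r))_i$, projection-valued for large $t$. For large $t$ we have $\sup_i\|P_i(t,1)-e_i\|<1$, and then every $P_i(t,r)$ has rank one, by continuity in $r$.

\emph{Step 2: compression.} It follows that $c\mapsto cP$ is an isomorphism from $C$ onto $PQP$. Its inverse is given by taking the trace in each component, which preserves continuity in the supremum norm because the ranks are bounded. Define $\omega\colon A\to C$ by
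\[ P\Theta(a)P=\omega(a)P. \]
Let $A_\Gamma$ be the subalgebra of elements of $A$ that commute with $\lambda(\Gamma)$. If $a\in A_\Gamma$, then $\Theta(a)$ commutes with $U(\Gamma)$, and hence with $P$. So $\omega$ is a unital $^*$-homomorphism on $A_\Gamma$.

Put $W=\Theta(\lambda_\tau)$. Since $\Sigma(R(\tau g\tau^{-1}))=R(g)$, we have $WU(g)W^*=\Sigma(U(\tau g\tau^{-1}))$. The Kazhdan projection is fixed by conjugation by $\tau$, so $WPW^*=\Sigma(P)$. Therefore
\[ \omega(\lambda_\tau^*a\lambda_\tau)\Sigma(P)=WPW^*\Theta(a)WPW^*=\Sigma(P\Theta(a)P)=\Sigma(\omega(a))\Sigma(P), \]
and we conclude that
\begin{equation}\label{eq:shift}
\omega(\lambda_\tau^*a\lambda_\tau)=\Sigma(\omega(a))\qquad(a\in A).
\end{equation}

\emph{Step 3: scalar functions.} Represent the unitary $\omega(u)$ by a bounded continuous function $z=(z_i)_i\colon[1,\infty)\times[0,1]\to\ell^\infty(\Z)$. By \eqref{eq:rel}, \eqref{eq:shift}, and $u(\infty)=1$,
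\begin{equation}\label{eq:unif}
|z_i(t,r)|\to1,\qquad(z_i(t,r)-1)(z_{i+1}(t,r)-1)\to0,\qquad z_i(t,1)\to1
\end{equation}
as $t\to\infty$, uniformly in both $i$ and $r$.

Let $\omega_0\colon A_\Gamma\to\fA(I\mathbb C)$ be the zeroth component of $\omega$. The $^*$-homomorphism $f\mapsto\omega_0(fp_0)$ on $C[0,\infty]$ has endpoint $f\mapsto f(\infty)$ at $r=1$, so it is unital. Its endpoint at $r=0$ vanishes when $f(0)=0$, so that endpoint is $f\mapsto f(0)$. Identify $[0,\infty]$ with the unit interval, and lift the image of the coordinate function to a positive contraction. This gives a continuous map
\[ s\colon[1,\infty)\times[0,1]\to[0,\infty] \]
such that $f\circ s$ represents $\omega_0(fp_0)$ for all $f$. We have $s(t,0)\to0$ and $s(t,1)\to\infty$. After changing the lift by a function that vanishes as $t\to\infty$, we may assume $s(t,0)=0$ and $s(t,1)=\infty$ for all $t$.

By \eqref{eq:shift}, $z_i$ represents $\omega_0(u_i)$. Since $\omega_0(p_0)=1$, \eqref{eq:rel} gives $\omega_0(u_i)=\omega_0(\zeta_ip_0)$ for $i\geq0$. Thus, for each fixed $i\geq0$,
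\begin{equation}\label{eq:ptwise}
\lim_{t\to\infty}\,\sup_r|z_i(t,r)-\zeta_i(s(t,r))|=0.
\end{equation}
In particular, $z_0(t,0)\to1$.

\emph{Step 4: the contradiction.} By \eqref{eq:unif} and the last sentence, there is a $t_0$ such that, for all $t\geq t_0$ and all $i$ and $r$, we have $z_i(t,r)\neq0$, $\re z_i(t,1)>0$, $\re z_0(t,0)>0$, and
\begin{equation}\label{eq:excl}
\max\{\re z_i(t,r),\,\re z_{i+1}(t,r)\}>3/4.
\end{equation}
The path $z(t_0,\,\cdot\,)$ in $\ell^\infty(\Z)$ is uniformly continuous, so there is $m\in\N$ with
\begin{equation}\label{eq:modulus}
\sup_i|z_i(t_0,r)-z_i(t_0,r')|<1/2\qquad\text{whenever }|r-r'|\leq1/m.
\end{equation}
By \eqref{eq:ptwise}, for large $t_1$ the functions $z_0,\ldots,z_m$ satisfy the hypotheses of Lemma~\ref{lem:planar}, with the path $s(t_1,\,\cdot\,)$. Let $r_0<\cdots<r_m$ be the resulting points, and choose $i<m$ with $r_{i+1}-r_i\leq1/m$. Since $\re z_i(t_0,r_i)<1/4$, \eqref{eq:excl} forces $\re z_{i+1}(t_0,r_i)>3/4$. But $\re z_{i+1}(t_0,r_{i+1})<1/4$, which contradicts \eqref{eq:modulus}.
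\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:shapeeq}, the surjection $\phi_0\colon A\to B$ is invertible in $\AM_\Hd$. If $w\in[[B,A]]$ were a left inverse of $[[\phi_0]]$, then $y=[[\phi_\infty]]\circ w$ would contradict Proposition~\ref{prop:noinverse}.
\end{proof}

\begin{remark}
For algebras with trivial actions, the equivariant and non-equivariant sets $[[A,B]]$ coincide, and so do their topologies by Theorem~\ref{thm:pimsner}. The same example therefore shows that $\AM^G\to\AM^G_\Hd$ fails to reflect isomorphisms for every $G$. The proof depends on property~(T), and we do not know whether the algebras in Theorem~\ref{thm:C} can be chosen to be nuclear.
\end{remark}

\end{document}
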